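\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Large steady flows with a linear far field]{Large steady solutions of the Navier--Stokes system on $\R^2$ with Couette flow or another linear flow at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

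\begin{abstract}
The main difficulty in the theory of steady plane Navier--Stokes flows is to impose the behaviour at infinity when the data are large. We solve this problem on $\R^2$ for every far field $Mz+U$ with a trace-free matrix $M\neq0$, in particular for a Couette flow of any amplitude. For every force $f$ with $\jb{z}^{\sigma}f\in L^2$, $\sigma>2$, there is a steady solution whose difference from the far field tends to zero. No smallness, symmetry or cancellation is assumed. For the Couette flow and a compactly supported force, we also prove that every such solution has a perturbation with finite Dirichlet integral, and that its vorticity decays at least like $(|x|^{1/3}+|y|)^{-2}$. If the force is small, the solution is unique among solutions of any size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the steady Navier--Stokes system on $\R^2$,
\begin{equation}\label{eq:NS}
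\left\{\begin{array}{l}
-\Delta v+v\cdot\nabla v+\nabla p=f,\qquad \dv v=0,\\[2pt]
v(z)-Mz-U\to0\quad\text{as }|z|\to\infty .
\end{array}\right.
\end{equation}
Here $z=(x,y)$, $v$ is the velocity, $p$ is the pressure and $f$ is a given force. The trace-free matrix $M$ and the vector $U$ are prescribed, and $Mz+U$ solves the unforced equations. The viscosity is normalized to one, so a large Reynolds number corresponds to large data. The main example is the Couette flow $Mz=(Ay,0)$.

\subsection{Developments}
The known results depend strongly on the far field.

{\bf With a uniform flow at infinity.}
Leray \cite{Le} constructed flows past an obstacle with finite Dirichlet integral, but could not show that they attain the prescribed limit $U$. Their behaviour at infinity was studied by Gilbarg--Weinberger \cite{GW}, Amick \cite{Am} and Korobkov--Pileckas--Russo \cite{KPR}. For small $U\neq0$, Finn--Smith \cite{FS} found solutions with the correct limit. In the same regime, Korobkov--Ren proved uniqueness in the class of finite Dirichlet integral \cite{KR1} and justified Leray's construction \cite{KR2}.

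On the whole plane, Guillod--Wittwer \cite{GuW} obtained weak solutions for forces of zero mean, without control of the limit. The closest result to ours is due to Guillod--Korobkov--Ren \cite{GKR}. They constructed solutions for every compactly supported force, and verified the limit in two cases: when $|U|$ is large compared with $f$, and when both $U$ and $\int f$ vanish.

{\bf With a non-uniform flow at infinity.}
Bretherton \cite{Br} treated a cylinder in Couette flow by formal expansions at small Reynolds number. He found that the shear dominates the far field and produces wakes both upstream and downstream. Wang \cite{Wa} proved Liouville theorems for unforced steady perturbations of the Couette flow. A rigid rotation at infinity arises for rotating obstacles. There Hishida \cite{Hi} showed that the Stokes paradox disappears, and Higaki--Maekawa--Nakahara \cite{HMN} solved the nonlinear problem for small data.

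Except for rotations, even the first step of Leray's method is unavailable when $M\ne0$. The formal energy identity for the perturbation $u=v-Mz-U$ is
$$
\int|\nabla u|^2+\int Mu\cdot u=\int f\cdot u ,
$$
and the second term has no sign and is not controlled by the first. To our knowledge, no existence theorem for large forces was known for a shear or a strain at infinity. This leaves the following question.
\begin{center}
\textit{If $M\neq0$, is \eqref{eq:NS} solvable for every localized force?}
\end{center}

We work with the vorticity $\omega=\curl u=\partial_yu_1-\partial_xu_2$ of the perturbation, and seek a solution of
\begin{equation}\label{eq:vort}
(Mz+U+u)\cdot\nabla\omega-\Delta\omega=\curl f,\qquad u=K*\omega,\qquad K(z)=\frac{(y,-x)}{2\pi|z|^2}.
\end{equation}

\subsection{Decay mechanisms}
For Theorem \ref{thm:2} we draw on the work of Chen--Wang--Yang \cite{CWY} on the suppression of chemotactic blow-up by Couette flow on $\R^2$. They use two bounded arctangent multipliers, which go back to Deng--Wu--Zhang \cite{DWZ} and Wei--Zhang \cite{WZ}. These yield enhanced dissipation and inviscid damping at each horizontal frequency $k\neq0$. Following Arbon--Bedrossian \cite{AB} and Li--Liu--Zhao \cite{LLZ}, they compensate for the degeneracy at $k=0$ by a weight $|k|^{-\epsilon}$ with $\epsilon<1/2$. Localized data can afford this weight.

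We use this idea as follows. For the steady equation the multipliers gain $|k|^{1/3}$. With $\epsilon=1/3$ they therefore control $\|\omega\|_{L^2}$, which is the quantity that the energy identity fails to give. This works once the drift $u$ is small near infinity in a scale-invariant norm.

To handle a large drift we use an arctangent weight in physical space and attach it to the full stream function $\Psi$. The weight $\arctan(\Psi/s)$ is bounded, its derivative concentrates near the streamlines that meet the force, and the shear makes it monotone on vertical lines outside a strip. We combine it with an auxiliary function introduced by Amick \cite{Am}. The result is that a drift of size $J$ induces a velocity of size $o(J)$, which closes a fixed point argument for every force.

\subsection{Main results}
By a solution we mean a pair $(v,p)\in H^2_{\rm loc}\times H^1_{\rm loc}$ satisfying \eqref{eq:NS}. Our first theorem answers the question above.

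\begin{Thm}\label{thm:1}
Let $M\neq0$ be a real trace-free $2\times2$ matrix, $U\in\R^2$ and $\sigma>2$. For every $f$ with $\jb{z}^\sigma f\in L^2(\R^2)$, the system \eqref{eq:NS} has a solution such that
$$
\|v-Mz-U\|_{L^\infty}\leq C\exp\big(C\|\jb{z}^\sigma f\|_{L^2}^6\big),\qquad C=C(M,U,\sigma).
$$
\end{Thm}

\begin{Rem}
In contrast with \cite{GKR}, no relation between the force and the far field is needed. The total force is arbitrary, and $f$ need not have compact support. In particular, an arbitrarily weak shear makes the problem solvable for every $U$ and every such $f$.
\end{Rem}

The Couette flow is the degenerate case $\det M=0$, and it is the hardest case of the proof. For it we can say more.

\begin{Thm}\label{thm:2}
Let $Mz+U=(Ay+U_1,0)$ with $A\neq0$, and let $f\in L^2(\R^2)$ be supported in $\overline{B_R}$.
\begin{itemize}
\item[(i)] Every solution of \eqref{eq:NS} satisfies $\nabla u\in L^2(\R^2)$ and
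$$
\omega(z)=O\big((|x|^{1/3}+|y|)^{-2}\big)\quad\text{as }|z|\to\infty .
$$
\item[(ii)] There is $\varepsilon_0=\varepsilon_0(A,U_1,R)>0$ such that the velocity $v$ is unique if $\|f\|_{L^2}\leq\varepsilon_0$.
\end{itemize}
\end{Thm}

\begin{Rem}
Part (i) holds for forces of any size. Neither part assumes smallness, integrability or a rate of decay of the solution.
\end{Rem}

\begin{Rem}
Our constants degenerate as $M\to0$, so we obtain nothing for $M=0$. We also do not treat obstacles, because the bound $\|\nabla\omega\|_{L^2}\le\|f\|_{L^2}$ has no analogue at a no-slip wall. The decay rate in Theorem \ref{thm:2} is not claimed to be optimal.
\end{Rem}

\subsection{Some notations and outlines}\

\noindent\textbf{Notations}:
\begin{itemize}
\item $B_r$ is the disc of radius $r$ centred at $0$, $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$, $\nabla^\perp=(\partial_y,-\partial_x)$ and $\omega_\pm=\max(\pm\omega,0)$.
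\item $(k,\xi)$ are the Fourier variables dual to $(x,y)$, and $|D_x|$ has symbol $|k|$.
\item $\rho=|x|^{1/3}+|y|$ and $\|u\|_*=\sup_y\|u(\cdot,y)\|_{L^{3,\infty}(\R)}$, where $L^{p,q}$ is the Lorentz space.
\item $a\lesssim b$ means $a\le Cb$. The dependence of $C$ is specified in each section.
\end{itemize}

\noindent\textbf{Outlines}:
Section \ref{sec:2} sets up the tools and deduces both theorems from Propositions \ref{prop:1} and \ref{prop:2}. These are proved in Sections \ref{sec:3} and \ref{sec:4}. Three elementary inequalities are collected in Appendix \ref{app}.

\section{Preliminaries and proofs of the main theorems}\label{sec:2}

\subsection{Construction of the multipliers}
Constants in this subsection are absolute. For $k\neq0$, define as in \cite{CWY}
$$
\cM=1+\pi+\arctan\frac{\operatorname{sgn}(k)\,\xi}{|k|^{1/3}}+\arctan\frac{\xi}{k}\in[1,1+2\pi],
$$
and set
$$
\Gamma=k^2+\xi^2+|k|^{2/3}+\frac{k^2}{k^2+\xi^2},\qquad
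\|\omega\|_{\cX}^2=\int_{\R^2}|k|^{-2/3}\,\Gamma\,|\hat\omega|^2\,dk\,d\xi .
$$
Let $\cX$ be the space of $\omega\in L^2$ for which this norm is finite. Note that $\|\omega\|_{L^2}\le\|\omega\|_\cX$. The next lemma is the steady form of \cite[Lemma 2.1]{CWY}.

\begin{Lem}\label{lem:mult}
Let $\nabla\omega,h\in L^2(\R^2)$ and $y\partial_x\omega-\Delta\omega=\dv h$. Then, for almost every $k$,
$$
\int_\R\Gamma|\hat\omega|^2d\xi\lesssim\int_\R\big(\min(1,|k|^{4/3})|\hat h_1|^2+|\hat h_2|^2\big)d\xi .
$$
\end{Lem}

\begin{proof}
For almost every $k$ we have $\jb\xi\hat\omega(k,\cdot)\in L^2$ and
$$
-k\partial_\xi\hat\omega+(k^2+\xi^2)\hat\omega=ik\hat h_1+i\xi\hat h_2 .
$$
Multiply by $\cM\overline{\hat\omega}$, take real parts and integrate in $\xi$. The left side becomes
$$
\int\Big(\cM(k^2+\xi^2)+\tfrac12k\partial_\xi\cM\Big)|\hat\omega|^2d\xi\geq\frac12\int\Gamma|\hat\omega|^2d\xi,
$$
because $k\partial_\xi\cM\geq|k|^{2/3}-\xi^2+k^2/(k^2+\xi^2)$. On the right side, use $|k|\leq\min(1,|k|^{2/3})\Gamma^{1/2}$, $|\xi|\le\Gamma^{1/2}$ and the Cauchy--Schwarz inequality.
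\end{proof}

\begin{Lem}\label{lem:vel}
Let $V$ be continuous and divergence free, with $V\to0$ at infinity and $W=\curl V\in\cX$. Then $\nabla V\in L^2$ and
$$
\sup_y\big(\|V_1(\cdot,y)\|_{L^6}+\|V_2(\cdot,y)\|_{L^3}\big)\lesssim\|W\|_\cX .
$$
\end{Lem}

\begin{proof}
The difference $\nabla V-\nabla\nabla^\perp\Delta^{-1}W$ is harmonic, and its mollifications vanish at infinity. Hence it is zero, and $\nabla V\in L^2$. Next,
$$
\int_\R\frac{d\xi}{(k^2+\xi^2)\Gamma}\le\int_\R\frac{d\xi}{\xi^2|k|^{2/3}+k^2}=\frac{\pi}{|k|^{4/3}},\qquad
\int_\R\frac{k^2\,d\xi}{(k^2+\xi^2)^2\Gamma}\le\frac\pi{|k|}.
$$
By the Cauchy--Schwarz inequality in $\xi$, we get $\|V_1(\cdot,y)\|_{\dot H^{1/3}}+\|V_2(\cdot,y)\|_{\dot H^{1/6}}\lesssim\|W\|_\cX$. Since $V(\cdot,y)$ tends to zero, Sobolev's inequality applies.
\end{proof}

\subsection{Elliptic estimates of $\omega$}
Let $v=\nabla^\perp\Psi$ be any locally bounded divergence-free field, with $\Psi(0)=0$. Consider the linear problem
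\begin{equation}\label{eq:lin}
\cL\omega:=v\cdot\nabla\omega-\Delta\omega=\curl f,\qquad \omega\to0\ \text{ at infinity},
\end{equation}
where $f\in L^2$ is supported in $\overline{B_R}$. Since $v\cdot\nabla\omega=\partial_y(\Psi\omega_x)-\partial_x(\Psi\omega_y)$, the equation says exactly that there is a function $\gamma$ with
\begin{equation}\label{eq:gamma}
\gamma_x=\Psi\omega_x-\omega_y-f_1,\qquad \gamma_y=\Psi\omega_y+\omega_x-f_2 .
\end{equation}
Up to sign, this is the linear version of Amick's function \cite{Am}. Outside $\overline{B_R}$, both $\omega$ and $\gamma$ are $C^1$ by elliptic regularity, and
\begin{equation}\label{eq:jac}
\det(\nabla\omega,\nabla\gamma)=|\nabla\omega|^2 .
\end{equation}

\begin{Lem}\label{lem:ell}
Problem \eqref{eq:lin} has a unique solution $\omega\in H^1_{\rm loc}$. It satisfies $\|\nabla\omega\|_{L^2}\leq\|f\|_{L^2}$, $\|\omega\|_{H^1(B_{2R})}\le C_R\|f\|_{L^2}$, and
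\begin{equation}\label{eq:log}
|\omega(z)|\leq\osc_{\partial B_r}\omega\quad(R<r\le|z|),\qquad |\omega(z)|^2\leq\frac{2\pi\|f\|_{L^2}^2}{\log(|z|/R)}\quad(|z|>R).
\end{equation}
After adding a constant to $\gamma$, we have
\begin{equation}\label{eq:gbound}
|\gamma|\leq C\Big(1+\sup_{B_{2R}}|\Psi|\Big)\|f\|_{L^2}\quad\text{outside }B_{2R}.
\end{equation}
\end{Lem}

\begin{proof}
Uniqueness follows from the maximum principle. For existence, let $n>2R$ and solve the equation in $H^1_0(B_n)$ by the Lax--Milgram lemma. The drift term is antisymmetric, so $\|\nabla\omega\|_{L^2}\le\|f\|_{L^2}$. Define $\gamma\in H^1(B_n)$ by \eqref{eq:gamma}. Recall that
$$
\int_{B_n}\det(\nabla\alpha,\nabla\beta)=0\qquad\text{for }\alpha\in H^1_0(B_n),\ \beta\in H^1(B_n).
$$

Fix $r\in(R,n)$. First let $t=\max_{\partial B_r}\omega$, and take $\alpha=(\omega-t)_+1_{|z|>r}-(-t)_+$ and $\beta=\gamma$. By \eqref{eq:jac}, $\nabla\omega=0$ almost everywhere on $\{|z|>r,\ \omega>t\}$. Hence $\omega\leq t$ in $B_n\setminus B_r$. In particular $t\ge0$, because $\omega=0$ on $\partial B_n$.

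Next let $t=\max_{\partial B_r}\gamma$, and take $\alpha=\omega$ and $\beta=(\gamma-t)_+1_{|z|>r}$. Then $\nabla\omega$, and therefore $\nabla\gamma$, vanishes almost everywhere on $\{|z|>r,\ \gamma>t\}$. Hence $\gamma\le t$ in $B_n\setminus B_r$.

The same arguments apply to the minima. Thus the range of $\omega$ on $\partial B_r$ contains both $\omega(z)$ and $0$, which is the first inequality in \eqref{eq:log}. It implies $|\omega(z)|^2\le2\pi r\int_{\partial B_r}|\nabla\omega|^2$. Integration against $dr/r$ gives the second inequality, and Poincar\'e's inequality then gives the $H^1(B_{2R})$ bound. For \eqref{eq:gbound}, choose $r\in(R,2R)$ with $\int_{\partial B_r}|\nabla\omega|\le C\|f\|_{L^2}$ and use $|\nabla\gamma|\le(1+|\Psi|)|\nabla\omega|$.

All these bounds are independent of $n$. A subsequence converges weakly in $H^1_{\rm loc}$ and locally uniformly outside $\overline{B_R}$, and the limit has the stated properties.
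\end{proof}

Logarithmic bounds of this kind, independent of the drift, are classical; see \cite{GW,SSSZ}. We will often use the maximum principle in the following form, which holds because $\omega\to0$:
\begin{equation}\label{eq:max}
\sup_O\omega_\pm\leq\sup_{\partial O}\omega_\pm\qquad\text{for every open set $O$ with }\overline O\cap\overline{B_R}=\emptyset .
\end{equation}

\subsection{Fixed point argument}

\subsubsection{With an arbitrary linear flow}
The following sublinear estimate is the main step.

\begin{Prop}\label{prop:1}
Let $M\ne0$ be trace free and $R\geq1$. There are $J_0\geq3$ and $C$, depending only on $M$ and $R$, with the following property. Let $J\ge J_0$ and $v=Mz+b$, where $\dv b=0$ and $\|b\|_{L^\infty}\leq J$. Then the solution of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:sub}
I(z):=\int_{\R^2}\frac{|\omega(z')|}{|z-z'|}\,dz'\leq\frac{CJ}{(\log J)^{1/6}}\|f\|_{L^2},
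\end{equation}
and $I(z)\to0$ as $|z|\to\infty$. Moreover, for fixed $J$ and $f$,
\begin{equation}\label{eq:tail}
\lim_{r\to\infty}\ \sup_b\int_{|z|>r}\frac{|\omega(z)|}{|z|}\,dz=0 .
\end{equation}
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Write $f=\sum_{j\in\mathbb Z^2}f_j$, where $f_j$ is the restriction of $f$ to the unit square centred at $j$. Since $\sigma>2$,
$$
S:=\sum_j\jb j\|f_j\|_{L^2}\le C\|\jb z^\sigma f\|_{L^2}.
$$
Let $\mathcal K$ be the set of continuous divergence-free fields $u$ with $|u|\le J$. It is closed and convex in the Fr\'echet space $C(\R^2;\R^2)$, with the topology of locally uniform convergence. For $u\in\mathcal K$, let $\omega_j$ solve \eqref{eq:lin} with $v=Mz+U+u$ and force $f_j$, and put
$$
\mathcal Tu=\sum_jK*\omega_j .
$$
After translation by $j$, the drift has the form $Mz+b$ with $|b|\le(1+|M|+|U|)\jb jJ$. By Proposition \ref{prop:1} with $R=1$, the series converges uniformly in $z$ and $u$, and
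$$
\|\mathcal Tu\|_{L^\infty}\le CSJ(\log J)^{-1/6},\qquad \mathcal Tu\to0\ \text{ at infinity}.
$$
Choose $J=\max\{J_0,\exp((CS)^6)\}$. Then $\mathcal T$ maps $\mathcal K$ into itself.

Fix $j$ and take a sequence $u_n\in\mathcal K$. By Lemma \ref{lem:ell}, the corresponding $\omega_{j,n}$ are bounded in $H^1_{\rm loc}$, so a subsequence converges in $L^4_{\rm loc}$. By \eqref{eq:tail}, $K*\omega_{j,n}$ converges locally uniformly along this subsequence. If $u_n\to u$, any limit of $\omega_{j,n}$ solves the equation associated with $u$ and tends to zero by \eqref{eq:log}. It therefore equals $\omega_j$. Thus each term of the series is continuous with relatively compact range, and the same holds for $\mathcal T$.

The Schauder--Tychonoff theorem gives a fixed point $u$, which tends to zero at infinity. By Lemma \ref{lem:ell}, the series $\omega=\sum_j\omega_j$ converges in $H^1_{\rm loc}$. Hence $\curl u=\omega$, $u\in H^2_{\rm loc}$, and \eqref{eq:vort} holds. Since $\curl(Mz+U)$ is constant, the field $-\Delta v+v\cdot\nabla v-f$ is curl free. This defines the pressure.
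\end{proof}

\subsubsection{With the Couette flow}
A translation, a reflection and the Navier--Stokes scaling reduce Theorem \ref{thm:2} to $A=1$ and $U_1=0$, with a new radius $R\ge1$.

\begin{Prop}\label{prop:2}
Let $v=(y,0)+u$ solve \eqref{eq:NS} with far field $(y,0)$, where $f\in L^2$ is supported in $\overline{B_R}$. Then $\omega=\curl u$ is the solution of \eqref{eq:lin}, and $u=K*\omega$. If $J\geq\max\{J_0,\|u\|_{L^\infty},\|f\|_{L^2}\}$, then
\begin{equation}\label{eq:crit}
|\omega|\le C\|f\|_{L^2}\,\rho^{-2}\ \text{ outside }B_{2R},\qquad\|u\|_*\le C\|f\|_{L^2},
\end{equation}
with $C=C(R,J)$. Moreover,
\begin{equation}\label{eq:small}
\lim_{r\to\infty}\|u1_{|z|>r}\|_*=0 .
\end{equation}
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) The decay of $\omega$ is contained in \eqref{eq:crit}. We have
$$
y\partial_x\omega-\Delta\omega=\dv h,\qquad h=(-f_2,f_1)-u\omega .
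$$
Since $\|(1+\rho)^{-2}\|_{L^{6,2}_x}\le C\jb y^{-3/2}$, \eqref{eq:crit} gives $\omega\in L^2_yL_x^{6,2}$, and hence $h\in L^2$. Lemma \ref{lem:mult} then shows that $|D_x|^{1/3}\omega\in L^2$. So for $\tau>0$ the quantity
$$
n_\tau=\big\|(|D_x|+\tau)^{-1/3}|D_x|^{1/3}\omega\big\|_{L^2}
$$
is finite. Write $h=h_0-1_{|z|>r}u\omega$. The field $h_0$ is in $L^2$ and has compact support, so $|D_x|^{-1/3}h_0\in L^2$. Multiply the inequality of Lemma \ref{lem:mult} by $(|k|+\tau)^{-2/3}$, integrate in $k$, and apply Lemma \ref{lem:prod}. This gives, with an absolute constant,
$$
n_\tau\le C\||D_x|^{-1/3}h_0\|_{L^2}+C\|u1_{|z|>r}\|_*\,n_\tau .
$$
By \eqref{eq:small}, the last term is absorbed when $r$ is large. Letting $\tau\to0$ gives $\omega\in L^2$. The same two lemmas with $\tau=0$ now give
\begin{equation}\label{eq:Xb}
\|\omega\|_\cX\le C\||D_x|^{-1/3}h_0\|_{L^2}.
\end{equation}
Thus $\nabla u\in L^2$ by Lemma \ref{lem:vel}.

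(ii) From here on, constants depend only on $R$. Apply \eqref{eq:sub} with $J=\max\{J_0,\|u\|_{L^\infty}\}$. If $\varepsilon_0$ is small, we get $\|u\|_{L^\infty}\le J/2$, so $\|u\|_{L^\infty}\le J_0$ for every solution. Then \eqref{eq:crit} gives $\|u\|_*\lesssim\varepsilon_0$. We may therefore take $r=0$ above, and \eqref{eq:Xb} gives $\|\omega\|_\cX\lesssim\varepsilon_0$.

Let $u$ and $u'$ be two solutions, and put $V=u-u'$ and $W=\omega-\omega'\in\cX$. Then
$$
y\partial_xW-\Delta W=-\dv(uW+V\omega').
$$
Since $|k|^{-1/3}\min(1,|k|^{2/3})\le|k|^{-1/6}$, Lemma \ref{lem:mult} yields
$$
\|W\|_\cX\lesssim\||D_x|^{-1/3}(uW)\|_{L^2}+\||D_x|^{-1/6}(V_1\omega')\|_{L^2}+\||D_x|^{-1/3}(V_2\omega')\|_{L^2}.
$$
We estimate the first term by Lemma \ref{lem:prod}. For the other two we use $L^{3/2}(\R)\subset\dot H^{-1/6}$, $L^{6/5}(\R)\subset\dot H^{-1/3}$, H\"older's inequality and Lemma \ref{lem:vel}. We obtain
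$$
\|W\|_\cX\lesssim\big(\|u\|_*+\|\omega'\|_{L^2}\big)\|W\|_\cX\lesssim\varepsilon_0\|W\|_\cX .
$$
Hence $W=0$ and $V=0$ for small $\varepsilon_0$.
\end{proof}

\section{Proof of Proposition \ref{prop:1}}\label{sec:3}

In this section constants depend only on $M$ and $R$, and $J_0$ is large in terms of them. By linearity we take $\|f\|_{L^2}=1$. Lemma \ref{lem:ell} gives
\begin{equation}\label{eq:basic}
\|\nabla\omega\|_{L^2}\le1,\qquad|\gamma|\lesssim J\ \text{ outside }B_{2R}.
\end{equation}
Let $\ell$ be a ray or a circle outside $B_{2R}$ on which $\Psi\neq0$. By \eqref{eq:gamma}, $|d\gamma-\Psi\,d\omega|\le|\nabla\omega|\,|dz|$ along $\ell$. Dividing by $\Psi$ and integrating by parts, we get
\begin{equation}\label{eq:ray}
\osc_\ell\omega\lesssim J\Big(\sup_\ell\frac1{|\Psi|}+\operatorname{Var}_\ell\frac1\Psi\Big)+\int_\ell\frac{|\nabla\omega|}{|\Psi|}.
\end{equation}
On a ray this also bounds $\sup_\ell|\omega|$, since $\omega\to0$.

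\subsection{Estimate of $\omega$ for the Couette flow}
Suppose that $\det M=0$. After an orthogonal change of variables and a dilation, $Mz=(y,0)$. Put
$$
a(x)=\Psi(x,0),\qquad e(x)=\|\nabla\omega(x,\cdot)\|_{L^2(\R)},\qquad E(t)=\int_{|x|>t}e(x)^2dx\le1 .
$$
The function $\Psi-y^2/2$ is $J$-Lipschitz and vanishes at the origin. In particular,
\begin{equation}\label{eq:Psi}
|a(x)|\le J|x|,\qquad|\Psi(x,y)-a(x)-y^2/2|\le J|y|,\qquad|\Psi_y-y|\le J .
\end{equation}
We begin with the region where $\Psi$ is large and positive.

\begin{Lem}\label{lem:A}
If $|y|\geq16J$ and $a(x)\geq-y^2/8$, then $|\omega(x,y)|\lesssim Jy^{-2}$.
\end{Lem}

\begin{proof}
We treat $y>0$; the other case is the same. By \eqref{eq:basic}, there are $c_\pm\in(0,y/4)$ such that $\int|\nabla\omega|^2\lesssim1/y$ on each of the two lines $y'-y=\pm(x'-x)-c_\pm$. Let $O$ be the wedge lying above both lines. It contains $(x,y)$. In $\overline O$ we have $y'\geq3y/4$ and $|x'-x|\le y'$, and hence
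$$
\Psi(x',y')\geq\frac{y'^2}2-\frac{y^2}8-2Jy'\geq\frac{y'^2}9 .
$$
Moreover, $\Psi$ increases along the two boundary rays, because $\Psi_y\pm\Psi_x\geq y'-2J>0$. So \eqref{eq:ray} gives $|\omega|\lesssim Jy^{-2}+y^{-1/2}y^{-3/2}$ on $\partial O$. The lemma follows from \eqref{eq:max}.
\end{proof}

To cross the set $\{\Psi=0\}$ we use the weight
$$
\cM_s=\arctan(\Psi/s),\qquad s\geq1 .
$$

\begin{Lem}\label{lem:line}
Let $|x|\geq2R$ and let $\mathcal I$ be a bounded interval. On the segment $\{x\}\times\mathcal I$,
\begin{equation}\label{eq:line}
\Big|\int_{\mathcal I}\omega_y\,dy\Big|+\frac1J\Big|\int_{\mathcal I}\gamma\,\omega_y\,dy\Big|
\lesssim\frac Js\Big(1+\int_{\mathcal I}|\partial_y\cM_s|\,dy\Big)+e(x)\Big(\int_{\mathcal I}\frac{s^2\,dy}{s^2+\Psi^2}\Big)^{1/2}.
\end{equation}
Moreover, for $L\geq2J$,
\begin{equation}\label{eq:weight}
\int_{|y|>L}|\partial_y\cM_s|\,dy\le2\pi,\qquad\int_{|y|>L}\frac{s^2\,dy}{s^2+\Psi^2}\le\frac{4\pi s}{L}.
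\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:gamma},
$$
\omega_y=\frac{s^2\omega_y-\Psi\omega_x}{s^2+\Psi^2}+q\,\gamma_y,\qquad q=\frac{\Psi}{s^2+\Psi^2}.
$$
Since $s\ge1$, the first term is at most $s(s^2+\Psi^2)^{-1/2}|\nabla\omega|$ in absolute value. We estimate its contribution by the Cauchy--Schwarz inequality. In $\int q\gamma_y$ and $\int q\,\partial_y(\gamma^2/2)$ we integrate by parts and use $|q|\le1/s$, $|q_y|\le|\partial_y\cM_s|/s$ and $|\gamma|\lesssim J$. This proves \eqref{eq:line}.

On each half-line $\pm y>L$, the function $\Psi$ is monotone and $|\Psi_y|\geq L/2$. So $\cM_s$ has variation at most $\pi$ there, and $s^2/(s^2+\Psi^2)\le(2s/L)|\partial_y\cM_s|$. This proves \eqref{eq:weight}.
\end{proof}

\begin{Lem}\label{lem:x}
If $|x|\geq2R$ and $e(x)\le1$, then
\begin{equation}\label{eq:sup}
\sup_y|\omega(x,y)|\lesssim Je(x)^{4/5}.
\end{equation}
Furthermore, with $d(x)=\jb{x/J^5}^{-2/9}$,
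\begin{equation}\label{eq:xdecay}
E(|x|)\lesssim d(x)^3\quad\text{for all }x,\qquad|\omega(x,y)|\lesssim J^{-1}d(x)^3\quad\text{for }|x|\geq J^5 .
\end{equation}
\end{Lem}

\begin{proof}
Take $L=2J\sqrt s$. Use Lemma \ref{lem:line} for $|y|>L$ and the Cauchy--Schwarz inequality for $|y|\le L$. For every interval $\mathcal I$, the left side of \eqref{eq:line} is then at most $C(J/s+J^{1/2}s^{1/4}e(x))$. Choose $s=e(x)^{-4/5}$, or let $s\to\infty$ if $e(x)=0$. We get \eqref{eq:sup} and
\begin{equation}\label{eq:fluxb}
\Big|\int_{\mathcal I}\gamma\,\omega_y\,dy\Big|\lesssim J^2e(x)^{4/5}.
\end{equation}

Let $E_+(x)=\int_x^\infty e^2$, and take $x\geq2R$ with $e(x)<\infty$. Test \eqref{eq:lin} on the half-plane to the right of $x$ with $(|\omega|-t)_+\operatorname{sgn}\omega$, which has bounded support, and let $t\to0$. By Lemma \ref{lem:A}, $\omega(x,y)=O(y^{-2})$ for fixed $x$, so the boundary integral converges. Using \eqref{eq:gamma} and integrating by parts in $y$, we find
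$$
E_+(x)=\int_\R\Big(\frac12\Psi_y\omega^2-\omega\omega_x\Big)dy
=-\lim_{n\to\infty}\int_{-n}^n\omega\gamma_y\,dy=\lim_{n\to\infty}\int_{-n}^n\gamma\omega_y\,dy .
$$
By \eqref{eq:fluxb}, $E_+\lesssim J^2e^{4/5}$. This also holds when $e>1$, since $E_+\le1$. Thus
$$
-E_+'=e^2\gtrsim J^{-5}E_+^{5/2}\qquad\text{for almost every }x\geq2R .
$$
Integration gives $E_+(x)\lesssim(J^5/x)^{2/3}$ for $x\geq4R$. The left half-plane is treated in the same way. Together with $E\le1$, this proves the first bound in \eqref{eq:xdecay}.

If $|x|\geq J^5$, choose $x'$ between $x/2$ and $x$ with $e(x')^2\lesssim J^{10/3}|x|^{-5/3}$. Then $e(x')\le1$. By \eqref{eq:sup} on this line and \eqref{eq:max} on the half-plane beyond it, $|\omega(x,y)|\lesssim J^{7/3}|x|^{-2/3}$. This is the second bound.
\end{proof}

It remains to treat the region where $a(x)$ is very negative, which may contain large eddies. There the set $\{\Psi=0\}$ is far from the $x$-axis, so the layer around it is thin.

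\begin{Lem}\label{lem:B}
If $|y|\geq16J$ and $a(x)<-y^2/8$, then $y^2\le8J|x|$ and $|\omega(x,y)|\lesssim J^{2/3}d(x)|y|^{-1}$.
\end{Lem}

\begin{proof}
The first claim follows from \eqref{eq:Psi}. Consider the interval of length $y^2/(16J)$ that ends at $x$ and lies between $0$ and $x$. On it, $|x'|\geq|x|/2\geq2R$ and $a(x')\le-y^2/16$. By \eqref{eq:xdecay}, it contains a point $x'$ with
$$
e(x')^2\lesssim Jd(x)^3y^{-2}.
$$
On the segment $\{x'\}\times\{|y'|\le|y|/8\}$, \eqref{eq:Psi} gives $\Psi\le-y^2/32$ and $|\Psi_y|\le|y|$. Therefore
$$
\int_{|y'|\le|y|/8}|\partial_y\cM_s|\,dy'\lesssim\frac{sy^2}{s^2+y^4}\le1,\qquad
\int_{|y'|\le|y|/8}\frac{s^2\,dy'}{s^2+\Psi^2}\lesssim\frac{s^2|y|}{s^2+y^4}\le\frac s{|y|}.
$$
On the rest of the line we use \eqref{eq:weight} with $L=|y|/8$. By \eqref{eq:max} and \eqref{eq:line},
$$
|\omega(x,y)|\le\sup_{y'}|\omega(x',y')|\lesssim\frac Js+\Big(\frac{Jd(x)^3s}{|y|^3}\Big)^{1/2}.
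$$
Choose $s=J^{1/3}|y|/d(x)\ge1$.
\end{proof}

We now combine the three bounds. In the situation of Lemma \ref{lem:A}, we have $|\omega|\lesssim J^{-1}d^3$ for all $x$. Indeed, this is \eqref{eq:xdecay} if $|x|\ge J^5$, and it follows from $|y|\geq J$ otherwise. Hence
$$
|\omega|\lesssim(Jy^{-2})^{2/3}(J^{-1}d^3)^{1/3}=J^{1/3}d\,|y|^{-4/3}.
$$
In the situation of Lemma \ref{lem:B}, we may multiply the bound by $(8J|x|/y^2)^{1/48}\geq1$. Finally, $d\lesssim(J^5/\jb x)^{1/24}$ and $\frac23+\frac5{24}+\frac1{48}<\frac9{10}$. In both situations we conclude that
\begin{equation}\label{eq:par}
|\omega(x,y)|\lesssim J^{9/10}\jb x^{-1/48}\jb y^{-25/24}\qquad\text{for }|y|\geq16J .
\end{equation}

\subsection{Estimate of $\omega$ for the other linear flows}
Let $\Psi_0$ be the quadratic form with $\nabla^\perp\Psi_0=Mz$. Then $\Psi-\Psi_0$ is $J$-Lipschitz and vanishes at $0$. Below, $C_1$ is a large constant depending on $M$.

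\underline{\bf Case of $\det M>0$.} The form $\Psi_0$ is definite. So $|\Psi|\gtrsim|z|^2$ and $|\nabla\Psi|\lesssim|z|$ for $|z|\geq C_1J$. If $|z|\ge2C_1J$, choose $r\in(|z|/2,|z|)$ with $\int_{\partial B_r}|\nabla\omega|\lesssim1$. By \eqref{eq:log} and \eqref{eq:ray},
\begin{equation}\label{eq:ellip}
|\omega(z)|\lesssim J|z|^{-2}\lesssim J^{1/2}\jb x^{-1/2}\jb y^{-1}\qquad\text{for }|z|\geq2C_1J .
\end{equation}

\underline{\bf Case of $\det M<0$.} There are linear coordinates $(X,Y)$ in which $\Psi_0=XY$. On each of the four components of $\{|X|,|Y|\geq C_1J\}$, we have $|\Psi|\geq|XY|/2$, and $\Psi$ is monotone in each coordinate.

Let $X,Y\geq2C_1J$. Choose $X_0\in(X/2,X)$ and $Y_0\in(Y/2,Y)$ so that $\int|\nabla\omega|^2\lesssim1/X$ on the line $\{X'=X_0\}$ and $\int|\nabla\omega|^2\lesssim1/Y$ on the line $\{Y'=Y_0\}$. Apply \eqref{eq:ray} to the two sides of the quadrant $\{X'>X_0,\ Y'>Y_0\}$, and then apply \eqref{eq:max}. The other three components are treated in the same way. For $|X|,|Y|\geq2C_1J$ we obtain
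\begin{equation}\label{eq:hyp}
\begin{aligned}
|\omega|&\lesssim J|XY|^{-1}+|X|^{-3/2}|Y|^{-1/2}+|X|^{-1/2}|Y|^{-3/2}\\
&\lesssim J^{1/2}\big(\jb X^{-1/2}\jb Y^{-1}+\jb X^{-1}\jb Y^{-1/2}\big).
\end{aligned}
\end{equation}

\subsection{Closing the estimate}

\begin{proof}[Proof of Proposition \ref{prop:1}]
Outside a disc $B_{CJ}$, the bounds \eqref{eq:par}--\eqref{eq:hyp} hold off a set $\Sigma$ consisting of at most two strips of width $O(J)$. Inside a strip, integrate $\nabla\omega$ along the transversal coordinate line up to the edge of the strip. The error is at most $CJ^{1/2}$ times the $L^2$ norm of $\nabla\omega$ on that line. Thus, in all cases,
\begin{equation}\label{eq:dec}
|\omega|\lesssim J^{9/10}P+g\ \text{ outside }B_{CJ},\qquad\supp g\subset\Sigma,\qquad\|g\|_{L^2}\lesssim J .
\end{equation}
Here $P$ is a fixed sum of at most two functions of the type considered in Lemma \ref{lem:P}. For $m\geq1$, the Cauchy--Schwarz inequality gives
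\begin{equation}\label{eq:g}
\int_{|z-z'|>mJ}\frac{g(z')}{|z-z'|}\,dz'\lesssim J\Big(\frac{J}{mJ}\Big)^{1/2}=\frac J{\sqrt m}.
\end{equation}

On the set $Z=B_{CJ}\cup\{z':|z-z'|\le mJ\}$ we use Lemma \ref{lem:ell} instead. It shows that $\omega$ is bounded in $L^4(B_{2R})$, is bounded outside $B_{2R}$, and is $O((\log J)^{-1/2})$ outside $B_{\sqrt J}$. Hence
$$
\int_Z\frac{|\omega(z')|}{|z-z'|}\,dz'\lesssim\sqrt J+\frac{mJ}{\sqrt{\log J}}.
$$
Together with \eqref{eq:dec}, \eqref{eq:g} and Lemma \ref{lem:P}, this yields
$$
I(z)\lesssim J^{9/10}+\frac J{\sqrt m}+\frac{mJ}{\sqrt{\log J}}.
$$
The choice $m=(\log J)^{1/3}$ proves \eqref{eq:sub}.

Now fix $J$ and $m$, and let $|z|\to\infty$. The integral over $Z$ tends to zero because $\omega\to0$. The contribution of $P$ tends to zero by Lemma \ref{lem:P}. So $\limsup I(z)\lesssim J/\sqrt m$ for every $m$, and $I(z)\to0$. Finally, \eqref{eq:tail} follows from \eqref{eq:dec}, the integrability of $P/|z|$, and \eqref{eq:g} at $z=0$.
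\end{proof}

\section{Proof of Proposition \ref{prop:2}}\label{sec:4}

We keep the notation $\Psi,a,e,E,\cL$, now with $v=(y,0)+u$. The field $u$ is continuous and tends to zero, so it is bounded. It is smooth outside $\overline{B_R}$. Put $N=\|f\|_{L^2}$. Constants may now depend on $R$ and $J$.

\subsection{Estimate of $\omega$ and $u$}

\begin{Lem}\label{lem:crit}
The vorticity solves \eqref{eq:lin}, $u=K*\omega$, $|a(x)|\lesssim|x|^{2/3}$, and \eqref{eq:crit} holds.
\end{Lem}

\begin{proof}
\underline{\bf Step I: Representation of $u$.}
Let $z_0=(x_0,y_0)$ be large. On the cylinder $Q=\{|t|<1,\ |z|<1\}$ put
$$
(\tilde u,\tilde\omega)(t,z)=(u,\omega)\big(z_0+z+t(y_0,0)\big).
$$
The arguments on the right have modulus $\gtrsim|z_0|$, and
$$
\partial_t\tilde\omega+\big((y,0)+\tilde u\big)\cdot\nabla\tilde\omega-\Delta\tilde\omega=0 .
$$
The drift is bounded on $Q$ uniformly in $z_0$. Let $\zeta\in C_c^\infty(Q)$ equal one near the origin. Testing with $\zeta^4\tilde\omega$ gives $\|\zeta^2\nabla\tilde\omega\|_{L^2}\lesssim\|\zeta\tilde\omega\|_{L^2}$. Also,
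$$
\|\zeta\tilde\omega\|_{L^2}^2=\int\zeta^2\tilde\omega\curl\tilde u\lesssim\|\tilde u\|_{L^\infty(Q)}\big(\|\zeta^2\nabla\tilde\omega\|_{L^2}+\|\zeta\tilde\omega\|_{L^2}\big).
$$
The local $L^2$--$L^\infty$ estimate for parabolic equations now gives $|\omega(z_0)|\lesssim\|\tilde u\|_{L^\infty(Q)}\to0$. Hence $\omega$ solves \eqref{eq:lin}, and Section \ref{sec:3} applies with $b=u$. The field $u-K*\omega$ is harmonic and tends to zero, so it vanishes.

\underline{\bf Step II: Decay of $\omega$.}
By \eqref{eq:log}, \eqref{eq:xdecay} and Lemma \ref{lem:A},
\begin{equation}\label{eq:two}
\begin{aligned}
|\omega|&\lesssim N\jb x^{-2/3}&&\text{outside }B_{2R},\\
|\omega|&\lesssim Ny^{-2}&&\text{if }|y|\geq16J+\sqrt{8|a(x)|}.
\end{aligned}
\end{equation}
Split the $y$-integral at $|y|=16J+\sqrt{8|a(x)|}+\jb x^{1/3}$, and use the trace inequality near $B_{2R}$. We get
$$
m(x):=\int_\R|\omega(x,y)|\,dy\lesssim\jb x^{-2/3}|a(x)|^{1/2}+\jb x^{-1/3}.
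$$
On the other hand, integrating $u_2=(K*\omega)_2$ along the $x$-axis gives
$$
|a(x)|=\frac1{2\pi}\Big|\int\log\frac{|(x,0)-z'|}{|z'|}\,\omega(z')\,dz'\Big|\le\frac1{2\pi}\int_\R\Big|\log\Big|1-\frac x{x'}\Big|\Big|\,m(x')\,dx' .
$$
Suppose that $|a(x)|\le\Lambda|x|^\beta$ with $\beta\in[\frac23,1]$, and put $\beta'=\frac13+\frac\beta2\in[\frac23,\frac56]$. Then $m(x)\lesssim(1+\sqrt\Lambda)|x|^{\beta'-1}$, and therefore
$$
|a(x)|\le C(1+\sqrt\Lambda)|x|^{\beta'},
$$
with $C$ independent of $\beta$. Start from $(\Lambda,\beta)=(J,1)$ and iterate. The constants remain bounded and the exponents converge to $2/3$. Thus $|a(x)|\lesssim|x|^{2/3}$, and \eqref{eq:two} gives $|\omega|\lesssim N\rho^{-2}$ outside $B_{2R}$.

\underline{\bf Step III: Estimate of $u$.}
The part of $\omega$ outside $B_{2R}$ contributes $O(N)$ to $\|u\|_*$, by Lemma \ref{lem:weak}. The part inside has $L^4$ norm $O(N)$, so it induces a velocity $O(N\jb z^{-1})$. This proves \eqref{eq:crit}.
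\end{proof}

\subsection{Vanishing of the flux}
The rate $\rho^{-2}$ is the one that a point source of vorticity would produce, and it is scale invariant. To gain smallness we use the fact that $\curl f$ has zero mean. We show that positive and negative vorticity cannot both escape to infinity. The proof uses the logarithm of a solution, as in Moser's method, and transport in two opposite directions, as in \cite{GIMV}.

\begin{Lem}\label{lem:o}
We have $E(t)=o(t^{-2/3})$ as $t\to\infty$.
\end{Lem}

\begin{proof}
In this proof constants may depend on the solution.

\underline{\bf Step I: The flux.}
Let $\chi$ be smooth and radially nondecreasing, equal to $0$ on $B_{1/2}$ and to $1$ outside $B_1$. For large $\lambda$ put $\chi_\lambda=\chi(x/\lambda^3,y/\lambda)$, and write $\cD=v\cdot\nabla+\Delta$. On the support of $\nabla\chi_\lambda$ we have $|\omega|\lesssim\lambda^{-2}$ and $|\cD\chi_\lambda|\lesssim\lambda^{-2}+|u|/\lambda$. Since $\int_{|x|<t}|u(x,y)|\,dx\lesssim t^{2/3}\|u\|_*$, it follows that
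\begin{equation}\label{eq:cut}
\int_{|x|\le c\lambda^3}|\cD\chi_\lambda|\lesssim c^{2/3}\lambda^2,\qquad0<c\le1 .
\end{equation}
Testing \eqref{eq:lin} with $1-\chi_\lambda$ gives $\int\omega\,\cD\chi_\lambda=0$. We may therefore define
$$
\phi(\lambda)=\int\omega_+\cD\chi_\lambda=\int\omega_-\cD\chi_\lambda .
$$
If $H\in C^{1,1}(\R)$ vanishes near $0$, then $H(\omega)$ has compact support and
$$
\int H''(\omega)|\nabla\omega|^2\chi_\lambda=\int H(\omega)\,\cD\chi_\lambda .
$$
Take $H''(w)=\tau^{-1}1_{\tau'<|w|<\tau}$. Let $\tau'\to0$ and then $\tau\to0$. We obtain
$$
\lim_{\tau\to0}\frac1\tau\int_{|\omega|<\tau}|\nabla\omega|^2\chi_\lambda=2\phi(\lambda).
$$
So $\phi\geq0$. Since $|\omega|\lesssim t^{-2/3}$ for $|x|>t$, we also have
$$
\limsup_{t\to\infty}t^{2/3}E(t)\lesssim\phi(\lambda)\qquad\text{for every large }\lambda .
$$
It remains to rule out the possibility that $\phi(\lambda)\geq\phi_0>0$ for all large $\lambda$. Assume that this holds.

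\underline{\bf Step II: Both signs occur at every scale.}
Use \eqref{eq:cut} with $c$ small, and also with $c=1$. It shows that the suprema of $\omega_+$ and of $\omega_-$ over $\{|x|\geq c\lambda^3\}$ are both $\gtrsim\lambda^{-2}$. After renaming $\lambda$, there is $c_0>0$ such that
$$
\sup_{|x|\geq\lambda^3}\omega_\pm\geq c_0\lambda^{-2}\qquad\text{for all large }\lambda .
$$
Fix a large constant $\kappa$. For $x_1\in(-\lambda^3,-\lambda^3/2)$ and $x_2\in(\lambda^3/2,\lambda^3)$, let
$$
S_i=\{x_i\}\times[-3\kappa\lambda,3\kappa\lambda].
$$
By \eqref{eq:max} on the two half-planes and the bound $|\omega|\lesssim y^{-2}$,
\begin{equation}\label{eq:signs}
\max_{S_1\cup S_2}\omega\geq c_0\lambda^{-2},\qquad\min_{S_1\cup S_2}\omega<0 .
\end{equation}

\underline{\bf Step III: A logarithmic estimate.}
By Kato's inequality, $\mu=-\cL\omega_+$ is a nonnegative measure outside $\overline{B_R}$. For $\lambda'>\lambda$,
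$$
\int(\chi_\lambda-\chi_{\lambda'})\,d\mu=\phi(\lambda)-\phi(\lambda')\le\phi(\lambda).
$$
So $\mu$ has finite mass near infinity. Let $\delta>0$ be small and $L=\log(1/\delta)$. Choose $\lambda$ so large that $\mu\{\rho\geq\lambda/4\}\le\delta$. From now on, constants are independent of $\delta$ and $\lambda$. Put
$$
w=\log\big(1+\lambda^2\omega_+/\delta\big).
$$
The difference $w-\lambda^2\omega_+/\delta$ is a $C^{1,1}$ function of $\omega$, so the chain rule gives
\begin{equation}\label{eq:w}
\cL w=|\nabla w|^2-\lambda^2\mu/\delta\qquad\text{outside }\overline{B_R}.
\end{equation}

Let $\mathcal A=\{|x|\le\lambda^3,\ |y|\le3\kappa\lambda,\ \rho\geq\lambda/2\}$. Test \eqref{eq:w} with a cutoff $\zeta$ that is a fixed compactly supported function of $(x/\lambda^3,y/\lambda)$, equals one on $\mathcal A$, and vanishes for $\rho<\lambda/4$. On its support, $0\le w\lesssim L$. As in \eqref{eq:cut}, $\int|\cD\zeta|\lesssim\lambda^2$. Hence
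\begin{equation}\label{eq:wL2}
\int_{\mathcal A}|\nabla w|^2\lesssim L\lambda^2 .
\end{equation}
It follows that, for $x_1$ and $x_2$ in sets of positive measure,
\begin{equation}\label{eq:seg}
\int_{S_i}|\nabla w|\,dy\lesssim\sqrt L .
\end{equation}
Thus $w=w_i+O(\sqrt L)$ on $S_i$ for some numbers $w_1$ and $w_2$.

\underline{\bf Step IV: Transport in both directions.}
Fix $0\le\theta\in C_c^\infty(1,2)$ with $\int\theta=1$. For $|x|\le\lambda^3$ define
$$
\theta_\pm=\theta\big(\Psi/(\kappa\lambda)^2\big)1_{\pm y>0}.
$$
In this region $|\Psi-y^2/2|\le C\lambda^2+J|y|$ by Lemma \ref{lem:crit}, with $C$ independent of $\kappa$. For large $\kappa$ and $\lambda$, the functions $\theta_\pm$ are therefore supported in $\{\kappa\lambda\le\pm y\le3\kappa\lambda\}\subset\mathcal A$. On these supports $\pm v_1=\pm\Psi_y>0$, and
$$
v\cdot\nabla\theta_\pm=0,\qquad|\nabla\theta_\pm|\lesssim\lambda^{-1},\qquad\int_\R\theta_\pm v_1\,dy=\pm(\kappa\lambda)^2 .
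$$
Integrate \eqref{eq:w} against $\theta_\pm$ over $x_1<x<x_2$. For almost all $x_1$ and $x_2$,
$$
\Big[\int_\R\theta_\pm(v_1w-w_x)\,dy\Big]_{x=x_1}^{x=x_2}+\int_{x_1<x<x_2}\nabla\theta_\pm\cdot\nabla w\geq-C\lambda^2 .
$$
The second integral is $O(\lambda^2\sqrt L)$, by \eqref{eq:wL2} and $|\mathcal A|\lesssim\lambda^4$. With \eqref{eq:seg} we obtain $\pm(w_2-w_1)\geq-C\sqrt L$ for both signs. Therefore
$$
\osc_{S_1\cup S_2}w\lesssim\sqrt L .
$$
But by \eqref{eq:signs} this oscillation is at least $L+\log c_0$. This is a contradiction for small $\delta$.
\end{proof}

\subsection{Closing the estimate}

\begin{proof}[Proof of Proposition \ref{prop:2}]
By Lemma \ref{lem:crit}, only \eqref{eq:small} remains. By Lemma \ref{lem:o}, for large $|x|$ there is $x'$ between $x/2$ and $x$ with $e(x')^2=o(|x|^{-5/3})$. Then \eqref{eq:sup} and \eqref{eq:max} give
$$
\sup_y|\omega(x,y)|=o(|x|^{-2/3}).
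$$
Combining this with \eqref{eq:crit}, for every $\delta\in(0,1)$ we find a disc outside which
$$
|\omega|\le C\min(\delta|x|^{-2/3},y^{-2}),
$$
with $C$ independent of $\delta$. By Lemma \ref{lem:weak}, this part of $\omega$ contributes $O(\delta^{1/4})$ to $\|u\|_*$. The rest of $\omega$ has compact support and induces a velocity $O(|z|^{-1})$. Hence $\limsup_{r\to\infty}\|u1_{|z|>r}\|_*\lesssim\delta^{1/4}$. Let $\delta\to0$.
\end{proof}

\appendix
\section{Some useful lemmas}\label{app}

\begin{Lem}\label{lem:P}
Let $(X,Y)$ be linear coordinates on $\R^2$, and let $P=\jb X^{-\alpha}\jb Y^{-\beta}$ with $\alpha,\beta>0$ and $\alpha+\beta>1$. Then $|z|^{-1}*P$ is bounded and tends to zero at infinity.
\end{Lem}

\begin{proof}
Choose $t\in(0,1)$ with $t<\alpha$ and $1-t<\beta$. Then $|z|^{-1}\lesssim|X|^{t-1}|Y|^{-t}$. The one-dimensional convolutions $|X|^{t-1}*\jb X^{-\alpha}$ and $|Y|^{-t}*\jb Y^{-\beta}$ are both bounded and vanish at infinity.
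\end{proof}

\begin{Lem}\label{lem:weak}
If $|w|\le\min(\delta|x|^{-2/3},y^{-2})$ with $0<\delta\le1$, then $\|K*w\|_*\le C\delta^{1/4}$.
\end{Lem}

\begin{proof}
Direct integration gives
$$
\|w(\cdot,y')\|_{L^2}\lesssim\delta^{3/4}|y'|^{-1/2},\qquad\|w(\cdot,y')\|_{L^6}\lesssim\delta^{1/4}|y'|^{-3/2}.
$$
The components of $K(\cdot,y)$ are fixed multiples of the Poisson and conjugate Poisson kernels. Convolution with them is bounded on $L^2(\R)$ and $L^6(\R)$, uniformly in $y\neq0$. For $t>0$, split $w$ at $|y'|=1/t$. For each $y$, this writes $\delta^{-1/4}(K*w)(\cdot,y)$ as the sum of a function with $L^2$ norm $O(t^{-1/2})$ and a function with $L^6$ norm $O(t^{1/2})$. By Chebyshev's inequality, the sum exceeds $t$ in modulus on a set of measure $O(t^{-3})$.
\end{proof}

The last lemma uses two standard facts on $\R$ (see \cite{ON}): the Sobolev embedding $\dot H^{1/3}\subset L^{6,2}$, and H\"older's inequality $\|uw\|_{L^2}\lesssim\|u\|_{L^{3,\infty}}\|w\|_{L^{6,2}}$.

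\begin{Lem}\label{lem:prod}
For $\tau\geq0$ and $w\in L^2+L^2_yL^6_x$,
$$
\big\|(|D_x|+\tau)^{-1/3}(uw)\big\|_{L^2}\le C\|u\|_*\big\|(|D_x|+\tau)^{-1/3}|D_x|^{1/3}w\big\|_{L^2},
$$
with $C$ independent of $\tau$.
\end{Lem}

\begin{proof}
Applying the two facts for each $y$ gives $\|uw\|_{L^2}\lesssim\|u\|_*\||D_x|^{1/3}w\|_{L^2}$. By duality, $\||D_x|^{-1/3}(uw)\|_{L^2}\lesssim\|u\|_*\|w\|_{L^2}$, which is the case $\tau=0$. For $\tau>0$, use the first inequality on the part of $w$ with $|k|\le\tau$ and the second on the part with $|k|>\tau$.
\end{proof}

\end{document}
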